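\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Differentiation along segments with prescribed lengths or random directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 28A15}

\begin{document}

\begin{abstract}
We show that no condition on the lengths of a sequence of shrinking segments in the plane guarantees differentiation of bounded functions.
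Whatever lengths are prescribed, a bad sequence of directions can be drawn from every set with unbounded directional maximal operator.
We then consider independent uniformly distributed slopes and lengths $r_j$ with monotone ratios.
Differentiation holds almost surely if $r_{j+1}/r_j$ decays like a power of $j$, and otherwise it fails almost surely.
In particular it fails for dyadic lengths.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Lebesgue differentiation in the plane along a sequence of segments, each with its own length and direction.
We prove one theorem on deterministic directions and one on random directions.

For $r>0$, a slope $\sigma\in[0,1]$, and a set $\Omega\subset[0,1]$ let
\[
A_{r,\sigma}f(x,y):=\frac1{2r}\int_{-r}^{r}f(x+t,y+\sigma t)\dif t,
\qquad
M_\Omega f:=\sup_{r>0,\ \sigma\in\Omega}A_{r,\sigma}|f|.
\]
We call $r$ the length, and we write $\Nm(\Omega)$ for the supremum of $\|M_{\Omega'}\|_{L^2\to L^2}$ over finite $\Omega'\subset\Omega$.

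It is a classical problem to decide which translation invariant families of convex sets differentiate bounded functions, see \cite{dG}.
For families that are also dilation invariant the answer depends on lacunarity.
The quantity $\Nm(\Omega)$ is finite for lacunary sets of finite order \cite{NSW,SS}.
The converse direction originates in \cite{BK,Bat}; see \cite{HRS} for a gap in the argument of \cite{Bat}, and \cite{KLP,Conv} for recent work.
The Kakeya sets used for the converse are built from many segments of comparable length.
They say nothing about a family that has just one segment of each length $2^{-j}$ or $2^{-2^j}$.
On the other hand, lacunary scales do suffice in the presence of Fourier decay \cite{DR}.

One is led to ask whether sufficiently sparse lengths can make up for arbitrary directions.
In $\R^3$ they cannot, for the simple reason that segments of very different lengths can have planar projections of equal length.
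Our first theorem answers the question in the plane.

Say that a sequence $(r_j,\sigma_j)$ with $r_j\to0$ \emph{sweeps out} if there are open sets $F\subset\R^2$ of arbitrarily small measure such that
\[
\limsup_{j\to\infty}A_{r_j,\sigma_j}\one_F=1\quad\text{almost everywhere on }\R^2.
\]
Since the averages converge to $\one_F$ in $L^1$, they then diverge at almost every point outside $F$.

\begin{theorem}\label{thm:main}
Let $(r_j)$ be any sequence of positive numbers tending to zero and let $\Omega\subset[0,1]$.
If $\Nm(\Omega)=\infty$, then there is a strictly monotone sequence $\sigma_j\in\Omega$ such that $(r_j,\sigma_j)$ sweeps out.
\end{theorem}

The hypothesis is necessary.
If $\Nm(\Omega)<\infty$, then the usual density argument gives $A_{r_j,\sigma_j}f\to f$ almost everywhere for all $f\in L^2_{\mathrm{loc}}$ and all choices $\sigma_j\in\Omega$.
Thus the sets of directions that are safe for one sequence of lengths are exactly those that are safe for all lengths at once.
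The proof does not use the results of \cite{Bat,KLP,Conv}.

Divergent sequences of rectangles with given slopes, for instance $k^{-s}$, were constructed in \cite{DGMR}, with lengths chosen to suit the construction.
Our argument allows the lengths to be given in advance.

\begin{corollary}\label{cor:rect}
For every sequence of positive numbers $\ell_j\to0$ there are rectangles $R_j$, centered at the origin and with longer side $\ell_j$, and open sets $F$ of arbitrarily small measure such that
\[
\limsup_{j\to\infty}\frac{|F\cap(z+R_j)|}{|R_j|}=1\quad\text{for almost every }z\in\R^2.
\]
\end{corollary}

There is also a quantitative statement that is uniform in the lengths.

\begin{corollary}\label{cor:finite}
There is an absolute constant $c>0$ with the following property.
For all $N\ge4$ and all $r_1,\dots,r_N>0$ there are slopes $\sigma_1,\dots,\sigma_N\in[0,1]$ and a nonempty bounded open set $F$ with
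\[
\bigl|\{\max_{j\le N}A_{r_j,\sigma_j}\one_F\ge1/2\}\bigr|\ge c\,(\log\log N)\,|F|.
\]
\end{corollary}

Our second theorem determines how sparse the lengths have to be when the directions are chosen at random.

\begin{theorem}\label{thm:random}
Let $(r_j)$ decrease to zero and assume that the ratios $q_j:=r_{j+1}/r_j$ form a monotone sequence.
Let $\sigma_j$ be independent and uniformly distributed on $[0,1]$.
\begin{enumerate}
\item If $q_j=O(j^{-\epsilon})$ for some $\epsilon>0$, then almost surely the operator $f\mapsto\sup_jA_{r_j,\sigma_j}|f|$ is bounded on $L^p(\R^2)$ for $2\le p\le\infty$, and $A_{r_j,\sigma_j}f\to f$ almost everywhere for every $f\in L^2_{\mathrm{loc}}$.
\item Otherwise $(r_j,\sigma_j)$ almost surely sweeps out.
\end{enumerate}
\end{theorem}

For example, the lengths $(j!)^{-\epsilon}$ are good for every $\epsilon>0$, whereas $2^{-j}$ and $\prod_{i\le j}1/\log(i+2)$ are bad.
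For lengths that decay at most geometrically we can treat every distribution of slopes.

\begin{corollary}\label{cor:law}
Let $(r_j)$ decrease to zero with $\inf_jr_{j+1}/r_j>0$, and let $\sigma_j$ be independent with a common law $\nu$ on $[0,1]$.
Then $(r_j,\sigma_j)$ sweeps out with probability one if $\Nm(\supp\nu)=\infty$, and with probability zero otherwise.
\end{corollary}

All the negative results come from a Kakeya construction that repeats itself, in distribution, periodically in $x$.
The period is at most the shortest of the lengths, so that every segment sees the same picture.
The strips containing a given point form a critical branching process with $m$ generations.
Its variance is proportional to the distance $h$ from $x$ to a lattice, measured in periods.
The survival probability is therefore about $1/(1+mh)$, and we gain from the logarithmic divergence of $\int\dif h/h$.
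The use of critical percolation on a tree to measure a Kakeya set is due to Bateman and Katz \cite{BK}.
What we add is the periodic arrangement with vanishing variance.

The general problem is not solved here: we do not characterize the individual sequences $(r_j,\sigma_j)$ that differentiate.
Nor do we know whether Corollary~\ref{cor:finite} is sharp for lacunary lengths.
Katz's theorem \cite{Katz} gives the upper bound $O(\log N)$.

\section{Prescribed lengths}

\subsection{Trees of slopes}
Let $(\sigma_\alpha)$ be slopes indexed by the words $\alpha\in\{0,1\}^m$, which we call \emph{leaves}.
For a binary word $a$ of length $|a|<m$ put
\[
\sigma_a:=\sigma_{a0\dots0},\qquad \theta_a:=\sigma_{a1}-\sigma_{a0}.
\]
For $0<\kappa\le1/4$ we call the family an \emph{$(m,\kappa)$-tree} if all $\theta_a$ are nonzero and
\begin{equation}\label{eq:tree}
|\sigma_\alpha-\sigma_{ai}|\le\kappa|\theta_a|
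\end{equation}
whenever $i\in\{0,1\}$ and the leaf $\alpha$ begins with $ai$.
The slopes in a tree are distinct, and a $(0,\kappa)$-tree is a single slope.

\begin{lemma}\label{lem:explicit}
Let $m\ge1$, $0<\kappa\le1/4$, and $\beta=\kappa/4$.
There are intervals $I_\alpha\subset[0,1]$ of length $\beta^m/4$ such that every choice $\sigma_\alpha\in I_\alpha$ is an $(m,\kappa)$-tree.
\end{lemma}
\begin{proof}
Let $I_\alpha$ have left endpoint $\frac14\sum_{l=1}^m\alpha_l\beta^{l-1}$.
If $|a|=l<m$ and $\alpha$ begins with $ai$, then
\[
\theta_a\ge\tfrac14(\beta^l-\beta^m)\ge\tfrac18\beta^l,
\qquad
|\sigma_\alpha-\sigma_{ai}|\le\tfrac14(\beta^{l+1}+\dots+\beta^m)\le\tfrac12\beta^{l+1}.
\]
This gives \eqref{eq:tree}.
\end{proof}

Let $m\ge1$.
A family $(r_j,\sigma_j)_{j\in J}$ with $|J|=2^m$ is \emph{resonant of height $m$} if $J$ can be identified with $\{0,1\}^m$ so that the slopes form an $(m,\kappa)$-tree with
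\begin{equation}\label{eq:kappa}
\kappa=\frac1{4m^2}\,\frac{\min_{j\in J}r_j}{\max_{j\in J}r_j}.
\end{equation}
It does not matter which length is paired with which slope.

\subsection{Periodic Kakeya sets}
\begin{proposition}\label{prop:kakeya}
Let $(r_\alpha,\sigma_\alpha)$ be resonant of height $m$ and let $0<\delta<1/3$.
There are random open sets $E,F\subset\R^2$, with jointly measurable indicator functions, such that
\begin{equation}\label{eq:level}
\max_\alpha A_{r_\alpha,\sigma_\alpha}\one_F\ge1-3\delta\quad\text{on }E
\end{equation}
and such that for every $z\in\R^2$
\begin{equation}\label{eq:prob}
\Prob(z\in E)\ge\frac{\log(m+1)-1}{m},
\qquad
\Prob(z\in F)\le\frac2m\log\frac1{2\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau:=\min_\alpha r_\alpha$ and $\gamma:=1/(4m^2)$.
Let $\zeta$ and $\phi_a$, $|a|<m$, be independent and uniformly distributed on $\T=\R/\Z$.
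For $z=(x,y)$ define phases in $\T$ by
\begin{align*}
\psi_{a0}(z)&:=\phi_a+\frac{y-\sigma_{a0}x}{\tau\theta_a},\\
\psi_{a1}(z)&:=\phi_a-\zeta+\frac12+\frac{y-\sigma_{a1}x}{\tau\theta_a}.
\end{align*}
The denominators are chosen so that the phase difference is the same at every vertex of the tree:
\begin{equation}\label{eq:clock}
\psi_{a1}(z)-\psi_{a0}(z)=\frac12-\Bigl(\zeta+\frac x\tau\Bigr).
\end{equation}
Let $h(z)\in[0,1/2]$ be the distance from $\zeta+x/\tau$ to $0$ in $\T$.
Write $b\preceq\alpha$ if $b$ is a nonempty initial segment of $\alpha$, and set
\begin{align*}
U_\alpha&:=\{z:\psi_b(z)\in(0,\tfrac12)\text{ for all }b\preceq\alpha\},
&U&:=\bigcup_\alpha U_\alpha,\\
E_\alpha&:=\{z:\psi_b(z)\in(\gamma,\tfrac12-\gamma)\text{ for all }b\preceq\alpha\},
&E&:=\bigcup_\alpha E_\alpha.
\end{align*}
Finally let $F:=U\cap\{h>\delta\}$.

We first verify \eqref{eq:level}.
Let $z\in E_\alpha$ and $z_t:=z+t(1,\sigma_\alpha)$ with $|t|\le r_\alpha$.
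If $ai\preceq\alpha$, then passing from $z$ to $z_t$ changes $\psi_{ai}$ by
\[
\frac{(\sigma_\alpha-\sigma_{ai})t}{\tau\theta_a}.
\]
By \eqref{eq:tree} and \eqref{eq:kappa} this has absolute value at most $\kappa r_\alpha/\tau\le\gamma$.
Hence $z_t\in U_\alpha$.
The set of $t\in\R$ with $h(z_t)\le\delta$ has measure $2\delta\tau$ in every interval of length $\tau$.
The interval $[-r_\alpha,r_\alpha]$ is covered by at most $3r_\alpha/\tau$ such intervals.
So $z_t\in F$ except for a set of $t$ of measure at most $6\delta r_\alpha$, and \eqref{eq:level} follows.

To prove \eqref{eq:prob}, fix $z$ and condition on $\zeta$, so that $h=h(z)$ is fixed.
Call a nonempty word $b$ \emph{open} if $\psi_b(z)\in(0,1/2)$.
Each of $a0$ and $a1$ is open with probability $1/2$.
By \eqref{eq:clock}, the word $a1$ is open exactly when $\psi_{a0}(z)$ lies in the arc $(1/2,1)+\zeta+x/\tau$.
This arc meets $(0,1/2)$ in a set of measure $h$, so both words are open with probability $h$.
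The pairs belonging to different $a$ are independent.

For a word $a$ of length $m-l$, let $p_l$ be the conditional probability that there is a path from $a$ to a leaf on which all words after $a$ are open.
Inclusion--exclusion over the two children of a vertex gives
\[
p_0=1,\qquad p_{l+1}=\tfrac12p_l+\tfrac12p_l-hp_l^2.
\]
As in Kolmogorov's estimate for critical branching processes, we pass to reciprocals:
\[
\frac1{p_{l+1}}-\frac1{p_l}=\frac h{1-hp_l}\in[h,2h].
\]
Summing over $l$ we obtain
\begin{equation}\label{eq:survival}
\frac1{1+2mh}\le\Prob(z\in U\mid\zeta)\le\frac1{1+mh}.
\end{equation}
The variable $h(z)$ is uniformly distributed on $[0,1/2]$, so \eqref{eq:survival} implies
\begin{align*}
\Prob(z\in F)&\le\int_\delta^{1/2}\frac{2\dif h}{mh}=\frac2m\log\frac1{2\delta},\\
\Prob(z\in U)&\ge\int_0^{1/2}\frac{2\dif h}{1+2mh}=\frac{\log(m+1)}m.
\end{align*}
For a fixed leaf $\alpha$, the $m$ phases $\psi_b(z)$ with $b\preceq\alpha$ involve distinct variables $\phi_a$.
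They are therefore independent and uniform, and
\[
\Prob(z\in U\setminus E)\le\sum_\alpha\Prob(z\in U_\alpha\setminus E_\alpha)
=1-(1-4\gamma)^m\le4m\gamma=\frac1m.
\]
This proves \eqref{eq:prob}.
\end{proof}

\subsection{A criterion for sweeping out}
We enlarge $E$ to nearly full measure by superposing independent copies.
This device is familiar from the proof of Stein's maximal principle \cite{Stein}.

\begin{lemma}\label{lem:sweep}
Let $r_j\to0$.
Suppose that for every $n$ the sequence $(r_j,\sigma_j)$ has a resonant subfamily of height at least $n$, all of whose indices are at least $n$.
Then the sequence sweeps out.
\end{lemma}

\begin{proof}
Let $D_k$ be the open disk of radius $k$ about the origin.
We construct, for $k\ge1$, finite index sets $J_k$ with $\max J_k<\min J_{k+1}$ and open sets $F_k$ such that
\begin{equation}\label{eq:stage}
|F_k|+\bigl|\{z\in D_k:\max_{j\in J_k}A_{r_j,\sigma_j}\one_{F_k}(z)\le1-1/k\}\bigr|<2^{-k}.
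\end{equation}
Let $J_k$ be the index set of a resonant subfamily of large height $m$, situated after $J_{k-1}$ and with all lengths at most $1$.
Take $L:=\lceil m/\sqrt{\log m}\rceil$ independent copies of the pair in Proposition~\ref{prop:kakeya} with $\delta=1/(4k)$, and let $\tilde E$ and $\tilde F$ be the respective unions.
For every $z$ we have
\[
\Prob(z\notin\tilde E)\le\exp\Bigl(-\frac Lm(\log(m+1)-1)\Bigr),
\qquad
\Prob(z\in\tilde F)\le\frac{2L}m\log(2k).
\]
Both bounds tend to zero as $m\to\infty$.
By Fubini's theorem, if $m$ is large enough in terms of $k$, then some realization satisfies
\[
|D_k\setminus\tilde E|+|\tilde F\cap D_{k+2}|<2^{-k}.
\]
The segments centered in $D_k$ lie in $D_{k+2}$.
Hence \eqref{eq:level} gives \eqref{eq:stage} with $F_k:=\tilde F\cap D_{k+2}$.

By the Borel--Cantelli lemma, almost every point belongs to only finitely many of the exceptional sets in \eqref{eq:stage}.
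The open sets $\bigcup_{k>k_0}F_k$ therefore have the required property, and their measures are at most $2^{-k_0}$.
\end{proof}

\subsection{Extraction of trees}
The quantity $\Nm$ is monotone and finitely subadditive.
We also need the following weak form of the almost orthogonality principle \cite{NSW,SS,ASV}, whose proof is recalled in Appendix~\ref{sec:NSW}.

\begin{lemma}\label{lem:ao}
There is $C_0\ge1$ such that for every finite $\Omega\subset[0,1]$ and every $s\in[0,1]$
\[
\Nm(\Omega)\le C_0\bigl(1+\sup_{k\ge0}\Nm(\Omega_k)\bigr),
\qquad
\Omega_k:=\{\sigma\in\Omega:2^{-k-1}<|\sigma-s|\le2^{-k}\}.
\]
\end{lemma}

\begin{lemma}\label{lem:extract}
For all $m\ge0$ and $0<\kappa\le1/4$ there is $K_m=K_m(\kappa)<\infty$ such that every $\Omega\subset[0,1]$ with $\Nm(\Omega)>K_m$ contains an $(m,\kappa)$-tree.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is finite.
Put $K_0:=0$ and $K_m:=C_0(1+9K_{m-1}/\kappa)$.
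The case $m=0$ is trivial, and we proceed by induction.

Call a set \emph{large} if its value of $\Nm$ exceeds $K_{m-1}$.
The set $\Omega$ is large.
Choose a large subset $\Omega'\subset\Omega$ of minimal diameter and a point $s\in\Omega'$.
Divide each of the sets $\Omega_k$ in Lemma~\ref{lem:ao} into at most $9/\kappa$ pieces of diameter at most $\kappa2^{-k-2}$.
If no piece were large, then subadditivity and Lemma~\ref{lem:ao} would give $\Nm(\Omega)\le K_m$.
So some piece $\Omega''\subset\Omega_k$ is large, and by minimality
\[
\diam\Omega'\le\diam\Omega''\le\kappa2^{-k-2}.
\]
In particular the distance between $\Omega'$ and $\Omega''$ is at least $2^{-k-2}$.
Each of the two sets contains an $(m-1,\kappa)$-tree.
Prefix the words of the first tree by $0$ and those of the second by $1$.
Then \eqref{eq:tree} also holds at the empty word, and we obtain an $(m,\kappa)$-tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
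By compactness and subadditivity there is $s\in[0,1]$ such that $\Nm(\Omega\cap I)=\infty$ for every neighborhood $I$ of $s$.
The same then holds on at least one side of $s$.
The two cases are alike, so suppose that $\Nm(\Omega\cap(s,s'))=\infty$ for all $s'>s$.

Partition the positive integers into consecutive blocks of cardinalities $2^m$, $m\ge1$, and let $\kappa_m$ be the number \eqref{eq:kappa} for the $m$-th block.
Using Lemma~\ref{lem:extract}, choose successively an $(m,\kappa_m)$-tree in $\Omega$ that lies to the right of $s$ and to the left of all slopes chosen earlier.
Assign its slopes to the $m$-th block in decreasing order.
The resulting sequence of slopes is strictly decreasing, and the $m$-th block is resonant of height $m$.
Lemma~\ref{lem:sweep} applies.
\end{proof}

\subsection{Application to rectangles and to finite families}
\begin{proof}[Proof of Corollary~\ref{cor:rect}]
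Use the same blocks.
On the $m$-th block choose an $(m,\kappa)$-tree of slopes with $\kappa=\min\ell_j/(8m^2\max\ell_j)$, the extrema being taken over the block.
Put $r_j:=\ell_j/(2\sqrt{1+\sigma_j^2})$.
Then $A_{r_j,\sigma_j}$ averages over a segment of Euclidean length $\ell_j$, and every block is resonant.
Let $J_k$ and $F_k$ be as in \eqref{eq:stage}.

Let $R_j(w)$ be the rectangle of width $w<\ell_j$ that has this segment as its central axis.
Since $F_k$ is open, Fatou's lemma gives
\[
\liminf_{w\to0}\frac{|F_k\cap(z+R_j(w))|}{|R_j(w)|}\ge A_{r_j,\sigma_j}\one_{F_k}(z)
\]
for every $z$.
As $D_k$ has finite measure, \eqref{eq:stage} remains true for the averages over $R_j(w_k)$, $j\in J_k$, if $w_k$ is small enough.
Choose the remaining widths arbitrarily and conclude as in Lemma~\ref{lem:sweep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $m:=\lfloor\log_2N\rfloor\ge2$.
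By Lemma~\ref{lem:explicit} we can choose the slopes so that the first $2^m$ pairs are resonant.
Apply Proposition~\ref{prop:kakeya} with $\delta=1/6$.
Let $D$ be an open disk of radius $2\max r_j$, and let $D'$ be the concentric open disk of twice that radius.
Then
\[
\Ex|E\cap D|\ge\frac{\log(m+1)-1}m|D|,
\qquad
\Ex|F\cap D'|\le\frac{8\log3}m|D|.
\]
Since $8\log3<9$, some realization satisfies
\[
|E\cap D|>\tfrac19(\log(m+1)-1)\,|F\cap D'|.
\]
By \eqref{eq:level} the maximal function of $\one_{F\cap D'}$ is at least $1/2$ on $E\cap D$.
In particular $F\cap D'$ is nonempty, and it is the required set.
\end{proof}

\section{Random directions}

The positive part of Theorem~\ref{thm:random} rests on a square function estimate for separated slopes.
For the negative part we show that resonant families occur infinitely often.

\subsection{Splitting in the vertical frequency}\label{sec:split}
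Fix an even Schwartz function $\varphi\ge\one_{[-1,1]}$ with $\widehat\varphi$ supported in $[-1,1]$, and put
\[
B_{r,\sigma}f(x,y):=\int f(x+rt,y+\sigma rt)\varphi(t)\dif t.
\]
This operator has multiplier $\widehat\varphi(r(\xi+\sigma\eta))$, and
\[
A_{r,\sigma}|f|\le B_{r,\sigma}|f|\lesssim M_{\{\sigma\}}f.
\]
Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and let $V_\rho$ be the operator with multiplier $\chi(\rho\eta)$.
Denote by $M_2$ the Hardy--Littlewood maximal operator in the second variable.
The kernel of $V_\rho$ is $O(\rho^{-1}(1+|y|/\rho)^{-2})$, so that
\[
|V_\rho f(x,y+y')|\lesssim(1+|y'|/\rho)^2M_2f(x,y).
\]
We use this with $y'=(\sigma-s)rt$.
Since $(1+|t|)^2\varphi(t)$ decays rapidly, we obtain
\begin{equation}\label{eq:low}
|B_{r,\sigma}V_\rho f|\lesssim M_{\{s\}}M_2f
\qquad\text{if }|\sigma-s|r\le4\rho.
\end{equation}
The multiplier of the remainder $B_{r,\sigma}(1-V_\rho)$ is uniformly bounded and supported in
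\begin{equation}\label{eq:high}
\{(\xi,\eta):|\xi+\sigma\eta|\le1/r,\ |\eta|\ge1/\rho\}.
\end{equation}

\subsection{Estimate for separated slopes}
\begin{proposition}\label{prop:separated}
Let $(r_j)$ be decreasing and let $\sigma_j\in[0,1]$.
Suppose that there are positive integers $n$ and $j_0$ such that
\begin{equation}\label{eq:separated}
|\sigma_i-\sigma_j|>2r_{j+n}/r_j\qquad\text{whenever }i<j\text{ and }j\ge j_0.
\end{equation}
Then
\[
\bigl\|\sup_jA_{r_j,\sigma_j}|f|\bigr\|_2\lesssim(j_0+n)^{1/2}\|f\|_2.
\]
\end{proposition}

In particular, every fixed sequence of distinct slopes is good for lengths that decrease fast enough.
The order of the quantifiers in Theorem~\ref{thm:main} therefore cannot be reversed.

\begin{proof}
Let $f\ge0$.
By \eqref{eq:low} with $s=0$ and $\rho=r_j$,
\[
\sup_jA_{r_j,\sigma_j}f\lesssim M_{\{0\}}M_2f+\Bigl(\sum_j|B_{r_j,\sigma_j}(1-V_{r_j})f|^2\Bigr)^{1/2}.
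\]
By Plancherel's theorem and \eqref{eq:high} it suffices to show that no point lies in more than $j_0+n$ of the sets
\[
\Gamma_j:=\{(\xi,\eta):|\xi+\sigma_j\eta|\le1/r_j\le|\eta|\}.
\]
Fix $(\xi,\eta)$ and consider the indices $k\ge j_0$ with $(\xi,\eta)\in\Gamma_k$.
If there are at least two, let $i<j$ be the smallest two.
Every other such index $k$ satisfies
\[
|\sigma_i-\sigma_j|\le\frac{1/r_i+1/r_j}{|\eta|}\le\frac{2r_k}{r_j}.
\]
By \eqref{eq:separated} this forces $k<j+n$.
So there are at most $n+1$ such indices, in addition to at most $j_0-1$ indices below $j_0$.
\end{proof}

\subsection{The threshold for uniformly distributed slopes}
\begin{proof}[Proof of Theorem~\ref{thm:random}]
Suppose first that $q_j\le Cj^{-\epsilon}$, and choose $n$ with $n\epsilon\ge4$.
Then $r_{j+n}/r_j\le C^nj^{-4}$.
On the other hand,
\[
\Prob\bigl(|\sigma_i-\sigma_j|\le j^{-3}\text{ for some }i<j\bigr)\le2j^{-2}.
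\]
By the Borel--Cantelli lemma, \eqref{eq:separated} holds almost surely for some $j_0$.
Proposition~\ref{prop:separated} gives the $L^2$ bound, and interpolation with $L^\infty$ gives the other exponents.
Almost everywhere convergence follows by localization and density of continuous functions.

Suppose now that $q_j$ is not $O(j^{-\epsilon})$ for any $\epsilon>0$.
Fix $m\ge1$ and put $N:=2^m$.
Let $G_j$ be the event that the pairs with indices $j,\dots,j+N-1$ form a resonant family.
By Lemma~\ref{lem:explicit} and \eqref{eq:kappa},
\[
\Prob(G_j)\ge c_m(r_{j+N-1}/r_j)^{mN}=c_m(q_j\cdots q_{j+N-2})^{mN}
\]
with $c_m>0$.
We claim that $\sum_j\Prob(G_j)=\infty$.
If $(q_j)$ is nondecreasing, then the terms are bounded below.
If $(q_j)$ is nonincreasing, then $\Prob(G_j)\ge c_mq_{j+N}^{n}$ with $n:=mN^2$.
Convergence of the series would make $jq_j^n\le\sum_{i\le j}q_i^n$ bounded, contrary to the assumption.

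The series therefore diverges along some residue class modulo $N$, and the events in one residue class are independent.
By the second Borel--Cantelli lemma, almost surely infinitely many $G_j$ occur.
This holds for all $m$ simultaneously, and Lemma~\ref{lem:sweep} completes the proof.
\end{proof}

\subsection{Application to arbitrary distributions}
\begin{proof}[Proof of Corollary~\ref{cor:law}]
Almost surely all slopes lie in $\supp\nu$.
If $\Nm(\supp\nu)<\infty$, then the averages differentiate $L^2_{\mathrm{loc}}$, so the sequence does not sweep out.

Suppose that $\Nm(\supp\nu)=\infty$ and let $q:=\inf_jr_{j+1}/r_j$.
Fix $m\ge1$, and put $N:=2^m$ and $\kappa:=q^N/(4m^2)$.
By Lemma~\ref{lem:extract} the support of $\nu$ contains an $(m,\kappa/2)$-tree.
Every sufficiently small perturbation of this tree is an $(m,\kappa)$-tree, and every neighborhood of each of its slopes has positive $\nu$-measure.
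Hence $N$ consecutive pairs are resonant with probability bounded below by a positive number that does not depend on their position.
Disjoint blocks are independent, so almost surely infinitely many blocks are resonant.
This holds for every $m$, and Lemma~\ref{lem:sweep} applies.
\end{proof}

\appendix
\section{The Nagel--Stein--Wainger argument}\label{sec:NSW}

We prove Lemma~\ref{lem:ao} by the method of \cite{NSW}, in the notation of Section~\ref{sec:split}.
Let $0\le f\in L^2$, and let $f_k$ be the Fourier restriction of $f$ to the cone
\[
\Lambda_k:=\{(\xi,\eta):2^{-k-2}|\eta|\le|\xi+s\eta|\le2^{-k+1}|\eta|\}.
\]
Almost every point lies in at most four of these cones, so $\sum_k\|f_k\|_2^2\le4\|f\|_2^2$.

Let $\sigma\in\Omega_k$, $r>0$, and $\rho:=2^{-k-2}r$.
Then \eqref{eq:low} applies.
On the set \eqref{eq:high} we have $|\xi+\sigma\eta|\le2^{-k-2}|\eta|$, so this set is contained in $\Lambda_k$.
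It follows that, almost everywhere,
\begin{align*}
A_{r,\sigma}f
&\le|B_{r,\sigma}V_\rho f|+|B_{r,\sigma}(1-V_\rho)f_k|\\
&\lesssim M_{\{s\}}M_2f+M_{\Omega_k}(|f_k|+M_2f_k).
\end{align*}
Every slope in $\Omega$ other than $s$ belongs to some $\Omega_k$, and it suffices to take the supremum over rational $r$.
Therefore
\[
M_\Omega f\lesssim M_{\{s\}}(f+M_2f)+\Bigl(\sum_k\bigl(M_{\Omega_k}(|f_k|+M_2f_k)\bigr)^2\Bigr)^{1/2}.
\]
The operators $M_{\{s\}}$ and $M_2$ are bounded on $L^2$ with absolute constants.
Taking $L^2$ norms proves the lemma.\qed

\begin{thebibliography}{DGMR23}

\bibitem[ASV03]{ASV}
A.~Alfonseca, F.~Soria, and A.~Vargas,
\emph{An almost-orthogonality principle in $L^2$ for directional maximal functions},
Contemp. Math. \textbf{320} (2003), 1--7.

\bibitem[Bat09]{Bat}
M.~Bateman,
\emph{Kakeya sets and directional maximal operators in the plane},
Duke Math. J. \textbf{147} (2009), 55--77.

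\bibitem[BK08]{BK}
M.~Bateman and N.~H.~Katz,
\emph{Kakeya sets in Cantor directions},
Math. Res. Lett. \textbf{15} (2008), 73--81.

\bibitem[DGMR23]{DGMR}
E.~D'Aniello, A.~Gauvan, L.~Moonens, and J.~Rosenblatt,
\emph{Almost everywhere convergence for Lebesgue differentiation processes along rectangles},
J. Fourier Anal. Appl. \textbf{29} (2023).

\bibitem[DR86]{DR}
J.~Duoandikoetxea and J.~L.~Rubio de Francia,
\emph{Maximal and singular integral operators via Fourier transform estimates},
Invent. Math. \textbf{84} (1986), 541--561.

\bibitem[Guz75]{dG}
M.~de Guzm\'an,
\emph{Differentiation of integrals in $\R^n$},
Lecture Notes in Math. 481, Springer, 1975.

\bibitem[HRS24]{HRS}
P.~Hagelstein, B.~Radillo-Murguia, and A.~Stokolos,
\emph{Probabilistic construction of Kakeya-type sets in $\R^2$ associated to separated sets of directions},
preprint, 2024.

\bibitem[Kat99]{Katz}
N.~H.~Katz,
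\emph{Maximal operators over arbitrary sets of directions},
Duke Math. J. \textbf{97} (1999), 67--79.

\bibitem[KLP26]{KLP}
E.~Kroc, J.~Lee, and M.~Pramanik,
\emph{Directional maximal operators in the plane},
arXiv:2608.23871.

\bibitem[Max26]{Conv}
\emph{Maximal operators over convex bases in the plane},
arXiv:2612.28006.

\bibitem[NSW78]{NSW}
A.~Nagel, E.~M.~Stein, and S.~Wainger,
\emph{Differentiation in lacunary directions},
Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

\bibitem[SS81]{SS}
P.~Sj\"ogren and P.~Sj\"olin,
\emph{Littlewood--Paley decompositions and Fourier multipliers with singularities on certain sets},
Ann. Inst. Fourier \textbf{31} (1981), 157--175.

\bibitem[Ste61]{Stein}
E.~M.~Stein,
\emph{On limits of sequences of operators},
Ann. of Math. (2) \textbf{74} (1961), 140--170.

\end{thebibliography}
\end{document}
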